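\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\IIo}{\mathring{\mathrm{II}}}

\title[A universal decay rate for scalar curvature]
{A Universal Polynomial Decay Rate for Positive Scalar Curvature on Open Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and $N>n+1$. We prove that every open $n$-manifold which carries a complete metric of positive scalar curvature carries one whose scalar curvature is at least $c(1+r)^{-N}$, where $c>0$ and $r$ is the distance to a point. The square root of its scalar curvature can also be made nonintegrable along every divergent curve. Nothing is assumed about the topology of the manifold or about the geometry of the original metric at infinity. This gives the first part of Gromov's critical rate of decay conjecture in all dimensions, with a polynomial rate in place of the quadratic one.
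\end{abstract}

\maketitle

\section{Introduction}

The topology of an open manifold can force positive scalar curvature to decay. For example, $\mathbb R^2\times T^{n-2}$ has complete metrics of positive scalar curvature, but for each of them the minimum of the scalar curvature on the ball of radius $r$ is $O(r^{-2})$ \cite{Gromov2018}. For a general manifold it is not clear that the forced decay obeys any bound. If the topology is infinite, each new piece might demand a curvature smaller than any function chosen in advance.

\begin{question}\label{q:main}
Is there a limit, depending only on the dimension, to how fast topology can force the scalar curvature of a complete positive-scalar-curvature metric to decay?
\end{question}

Throughout, an open manifold is smooth, connected, noncompact and without boundary. Given a complete metric $g$ and a base point $p$, put $r_g=d_g(p,\cdot)$ and
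\[
 \mathcal C_\infty(g)=\liminf_{r_g\to\infty}r_g^2R_g .
\]
Gromov predicted that the limit exists and is quadratic \cite[Section~3.6.1]{Gromov2023}. We use the labels of Wang and Zhu \cite{WZ1}.

\begin{conjecture}[Gromov]
For each $n\ge3$ there is $C_n>0$ such that the following hold for every orientable open $n$-manifold $M$ with a complete metric of positive scalar curvature.
\begin{enumerate}
\item[(G1)] For each $C<C_n$, some complete metric $g$ on $M$ has $R_g>0$ and $\mathcal C_\infty(g)>C$.
\item[(G2)] If some complete metric $g$ on $M$ has $R_g>0$ and $\mathcal C_\infty(g)>C_n$, then some complete metric on $M$ has uniformly positive scalar curvature.
\end{enumerate}
\end{conjecture}

Part (G2) holds with $C_n=(n-1)/n$. This is due to Chen for $n=3$ \cite{Chen}, and to Wang and Zhu, first for $4\le n\le7$ \cite{WZ1} and then for all $n$ \cite{WZ2}. Part (G1) is left open in those papers. Its hypothesis contains no quantitative information, and we know of no earlier lower bound, at any rate of decay, that applies to all $M$. Our main theorem gives such a bound and answers Question~\ref{q:main}.

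\begin{theorem}\label{thm:main}
Let $n\ge3$ and $N>n+1$. Let $M$ be an open $n$-manifold that admits a complete metric of positive scalar curvature. Then $M$ admits a complete smooth metric $\bar g$ with the following properties.
\begin{enumerate}
\item[(i)] For some $c>0$,
\[
 R_{\bar g}\ge\frac{c}{(1+r_{\bar g})^{N}}\qquad\text{on }M .
\]
\item[(ii)] Every curve $\gamma$ that leaves all compact sets satisfies $\int_\gamma\sqrt{R_{\bar g}}\,ds_{\bar g}=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not reach the quadratic rate, and we do not decide \textup{(G1)} as stated. Let $N_n$ be the infimum of the exponents for which \textup{(i)} holds on every such $M$. The theorem and the example $\mathbb R^2\times T^{n-2}$ give $2\le N_n\le n+1$, while \textup{(G1)} predicts $N_n=2$. Property \textup{(ii)} is a scale-invariant consequence of quadratic decay, and it recovers the exponent $2$ in a weak sense. Along every ray and for every $\epsilon>0$, it gives
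\[
 \limsup_{r\to\infty}r^2(\log r)^{2+\epsilon}R_{\bar g}=\infty .
\]
The main work lies in \textup{(i)}.
\end{remark}

We deduce (i) from a deformation theorem. It says that positivity on one ball spreads over the whole manifold at a rate that does not depend on anything outside that ball.

\begin{theorem}\label{thm:deform}
Let $n\ge3$ and $N>n+1$, and let $(M^n,g)$ be a complete open manifold. Let $B$ be a geodesic ball about $p$, of radius less than the injectivity radius at $p$, with $R_g>0$ on $\overline B$. Then there is a complete smooth metric $\bar g$ on $M$ such that
\[
 R_{\bar g}\ge\frac12R_g+\frac14\,(C+16\,r_{\bar g})^{-N}
 \qquad\text{at every point where }R_g\ge0 .
\]
The constant $C$ depends only on $n$, $N$ and $(\overline B,g)$.
\end{theorem}

No sign is imposed on $R_g$ outside $B$, so the result also applies to ends.

\begin{corollary}\label{cor:ends}
Let $n\ge3$ and $N>n+1$. If an open $n$-manifold has a complete metric with $R\ge0$ outside a compact set, then it has a complete metric with $R\ge r^{-N}$ outside a compact set.
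\end{corollary}

\subsection*{Background and related work}

Kazdan \cite{Kazdan} showed that a complete metric of nonnegative scalar curvature which is not Ricci-flat can be deformed to a complete metric of positive scalar curvature. His argument gives no universal rate, and Theorem~\ref{thm:deform} may be viewed as a quantitative counterpart. Lower bounds for the decay are known on special manifolds. Chen \cite{Chen} has optimal warped products on $\mathbb R^2\times T^{n-2}$. Lott \cite{Lott} constructs ends with quadratic decay whose cross-sections are circle bundles. Das \cite{Das} gives sufficient conditions for uniform positivity.

The proof of (G2) in \cite{WZ1} cuts $M$ along hypersurfaces of positive Yamabe type and rescales the pieces independently. Such hypersurfaces need not exist under the hypothesis of (G1). We use instead a descendant of the Jang equation, of the curvature identity of Schoen and Yau, and of their capillary regularization \cite{SY}. Two recent works are closest in technique.

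Wang and Zhu \cite{WZ2} combine an entire graph with a conformal factor depending on its slope, and obtain a pointwise curvature bound; see also \cite{WangZhang} for minimal graphs. Our conformal factor is the same. Their proof also uses closed auxiliary manifolds, a gradient estimate based on monotonicity in the height, and a proper Lipschitz height function to ensure completeness.

The stretching step in OpenAI's work on Urysohn width \cite{OpenAI} modifies the relation between slope and flux, and lets the prescribed function depend on the slope. We use both devices, with different choices.

In both works the errors of the deformation are paid from a definite positive lower bound, available wherever the metric is changed. Here there is no such bound outside $B$. What is new is an equation whose errors are paid by terms that it generates itself.

Property (ii) comes from linear potential theory. We adapt the construction of optimal Hardy weights by Devyver, Fraas and Pinchover \cite{DFP}, and a theorem of Ancona on Green functions \cite{Ancona}.

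\subsection*{Outline of the proof}

Put $m=n-1$. To a vector field $Z$ with $|Z|<1$ we associate the metric
\begin{equation}\label{eq:gZ}
 g_Z=\theta^{2/m}\bigl(g+\theta^{-2}Z^\flat\otimes Z^\flat\bigr),
 \qquad \theta=\sqrt{1-|Z|^2}.
\end{equation}
There are three steps. First, we take $Z=Z[u]$ parallel to the gradient of a function $u$, with length a suitable function of $u$ and $|\nabla u|$. Then $u$ is automatically Lipschitz for $g_Z$, and $R_{g_Z}$ is bounded below in terms of $\diver Z$ and $|Z|$. Second, we prescribe $\diver Z$ so that this bound becomes $R_{g_Z}\ge\frac14u^{-N}$. Third, we find a smooth proper solution $u$ on all of $M$. Since $u$ is proper and Lipschitz, $g_Z$ is complete and $u$ grows at most linearly in the new distance.

The function $u$ is never bounded above in terms of the original distance. It may jump by a huge amount across a thin neck. The neck then becomes long, and what lies behind it moves far from $p$.

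\subsection*{The choice of the equation}

Let $q=N/2$. If $h=\diver Z$ depends only on $u$, the deformation adds at least $h^2+2Z(h)$ to the scalar curvature. This suggests taking $h=-u^{-q}$ outside $B$, which makes both terms nonnegative. But then a source in $B$ has to balance the integral of $u^{-q}$, and we have no control of the volume. We therefore let the flux reproduce itself. Up to regularization and lower-order corrections, our equation outside $B$ is
\begin{equation}\label{eq:model}
 \diver Z=|Z|^\beta-u^{-q}.
\end{equation}

Where the first term on the right dominates, the change in curvature is a quadratic form. It is positive definite if $1<\beta<(n+1)/(n-1)$. Where the second term dominates, we gain a multiple of $u^{-2q}$.

Where the two terms are comparable, we may lose a multiple of $u^{-2q}$. In this region $|Z|\approx u^{-q/\beta}$, and our definition of $Z[u]$ forces $|\nabla u|\ge1$. Differentiating $-u^{-q}$ along $Z$ then yields a gain of order $u^{-q/\beta-q-1}$. It beats the loss if $\beta>q/(q-1)$. The two conditions on $\beta$ are compatible exactly when $2q>n+1$.

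\subsection*{Organization}

Section~\ref{sec:stretch} computes the scalar curvature of $g_Z$ and defines $Z[u]$. Section~\ref{sec:curv} states the equation and proves the curvature estimate. Section~\ref{sec:exist} solves the equation. Section~\ref{sec:global} proves the results stated above. Appendix~\ref{app} constructs the conformal factor needed for (ii).

\section{Metric stretching}\label{sec:stretch}

We write $m=n-1\ge2$ and $\lambda=m/(m-1)\in(1,2]$. At a regular point of a smooth function $u$, put
\[
 t=|\nabla u|,\qquad \nu=\nabla u/t .
\]
Let $\II=\nabla\nu|_{\nu^\perp}$ be the second fundamental form of the level set, $\IIo$ its trace-free part, and $H=\diver\nu$ its mean curvature. The superscript $\top$ marks intrinsic objects on the level set. The level sets move with normal speed $t^{-1}$, so the variation formula for $H$ and the Gauss equation give
\begin{align}
 \nu(H)&=-t\,\Delta^\top(t^{-1})-|\II|^2-\Ric(\nu,\nu),\label{eq:varH}\\
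 R_g&=R^\top-2t\,\Delta^\top(t^{-1})-2\nu(H)-\tfrac nmH^2-|\IIo|^2 .\label{eq:foliation}
\end{align}

The next lemma is a form of the Schoen--Yau identity in which the length of $Z$ is arbitrary.

\begin{lemma}\label{lem:identity}
Suppose that $u$ has no critical points, and let $Z=z\nu$ for a smooth function $z$ with $0\le z<1$. Put $h=\diver Z$ and $b=\log\theta$. Then
\begin{equation}\label{eq:identity}
\begin{aligned}
 \theta^{2/m}R_{g_Z}={}&R_g+z^2|\IIo|^2+\frac nm\,z^2H^2
   +\frac nm\,\frac{z^2}{\theta^2}\,\nu(z)^2+2\nu(zh)\\
 &-2\langle\nabla^\top b,\nabla^\top\log t\rangle-\frac1\lambda|\nabla^\top b|^2 .
\end{aligned}
\end{equation}
Moreover, $|du|_{g_Z}=t\,\theta^{1/\lambda}$.
\end{lemma}

\begin{proof}
Put $\phi=-\log t$, $\kappa=b/m$ and $\hat\phi=\phi-(m-1)\kappa$. Locally,
\[
 g=e^{2\phi}du^2+\gamma_u,\qquad g_Z=e^{2\hat\phi}du^2+e^{2\kappa}\gamma_u ,
\]
where $\gamma_u$ is the metric of the level set. Hence $|du|_{g_Z}=e^{-\hat\phi}=t\,\theta^{1/\lambda}$.

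Apply \eqref{eq:foliation} to both metrics and write $e^{2\kappa}R_{g_Z}-R_g=\mathcal T+\mathcal N$. Here $\mathcal T$ comes from the first two terms on the right of \eqref{eq:foliation}, and $\mathcal N$ from the last three. The conformal change formulas on the level set give
\begin{align*}
 \mathcal T={}&-2(m-1)\Delta^\top\kappa-(m-1)(m-2)|\nabla^\top\kappa|^2\\
 &-2\bigl(\Delta^\top\hat\phi+|\nabla^\top\hat\phi|^2
   +(m-2)\langle\nabla^\top\kappa,\nabla^\top\hat\phi\rangle\bigr)
   +2\bigl(\Delta^\top\phi+|\nabla^\top\phi|^2\bigr)\\
 ={}&2m\langle\nabla^\top\kappa,\nabla^\top\phi\rangle-m(m-1)|\nabla^\top\kappa|^2 .
\end{align*}
This is the second line of \eqref{eq:identity}.

Put $P=H+\nu(b)$. With respect to $g_Z$, the level set has unit normal $\theta e^{-\kappa}\nu$ and mean curvature $\theta e^{-\kappa}P$. Its trace-free second fundamental form has norm $\theta e^{-\kappa}|\IIo|$. Therefore
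\begin{align*}
 \mathcal N&=z^2|\IIo|^2+2\nu(H)+\tfrac nmH^2
   -\theta^2\Bigl(2\nu(P)+\tfrac{2(m-1)}mP\,\nu(b)+\tfrac nmP^2\Bigr)\\
 &=z^2|\IIo|^2+2\nu(H-\theta^2P)
   +\tfrac nm\bigl(H^2+2\theta^2P\,\nu(b)-\theta^2P^2\bigr).
\end{align*}
Now $\theta^2\nu(b)=-z\,\nu(z)$ and $h=zH+\nu(z)$. It follows that
\[
 H-\theta^2P=zh,\qquad
 H^2+2\theta^2P\,\nu(b)-\theta^2P^2=z^2H^2+\frac{z^2}{\theta^2}\,\nu(z)^2 .
\]
This proves \eqref{eq:identity}.
\end{proof}

We now choose the length of $Z$. Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$. For $t\ge0$ and $s\ge1$, define
\[
 y(t,s)=e^{-s}t+\frac1{16}\chi(t)\,t^\lambda,\qquad
 z(t,s)=\frac{y}{\sqrt{1+y^2}},\qquad
 \theta(t,s)=\frac1{\sqrt{1+y^2}} .
\]
Put $\zeta=z/t$. For $t\le1$ we have $\zeta=e^{-s}(1+e^{-2s}t^2)^{-1/2}$, so $\zeta$ is a positive smooth function of $(t^2,s)$. For a smooth function $u\ge1$, set
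\[
 Z[u]=\zeta(|\nabla u|,u)\,\nabla u .
\]
This vector field is smooth, also at critical points of $u$, and its length is $z(|\nabla u|,u)<1$.

\begin{lemma}\label{lem:flux}
These functions have the following properties.
\begin{enumerate}
\item[(a)] $z_t>0$ and $z_s\le0$. If $t\le1$, then $z\le e^{-s}$.
\item[(b)] The function $\omega=-t\,\partial_t\log\theta$ satisfies $0\le\omega\le2\lambda$.
\item[(c)] $t\,\theta^{1/\lambda}\le16$.
\item[(d)] Let $D_1=t\partial_t$ and $D_2=t\partial_s$. On $\{t\ge2\}$ we have $z\ge1/9$, and the functions $t^2z_t$, $D_iz$ and $D_iD_jz$ are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Since $\chi't^{\lambda+1}\le16$, we have $ty_t\le\lambda y+1$. Thus
\[
 0\le\omega=\frac{y\,ty_t}{1+y^2}\le\lambda+\frac12\le2\lambda .
\]
Part (c) is clear for $t\le2$. For $t\ge2$ it follows from $\theta\le1/y\le16t^{-\lambda}$.

For (d), note that $y\ge t/16\ge1/8$, which gives $z\ge1/9$. Direct differentiation gives $ty_t\le2y$, $|D_iy|\le2ty$ and $|D_iD_jy|\le4t^2y$. As a function of $y$, $z$ satisfies $|z'|\le y^{-3}$ and $|z''|\le3y^{-4}$. So each listed function is bounded by a constant multiple of $t^2/y^2$, and $t^2/y^2\le256$.
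\end{proof}

\begin{proposition}\label{prop:ineq}
Let $u\ge1$ be smooth, and put $Z=Z[u]$, $z=|Z|$ and $h=\diver Z$. Then $|du|_{g_Z}\le16$ everywhere. At every regular point of $u$,
\begin{equation}\label{eq:ineq}
 \theta^{2/m}R_{g_Z}\ge R_g+\frac nm\bigl(h-\nu(z)\bigr)^2+2\nu(zh).
\end{equation}
\end{proposition}

\begin{proof}
The gradient bound follows from Lemmas~\ref{lem:identity} and~\ref{lem:flux}(c). Since $u$ is constant on its level sets, $\nabla^\top b=-\omega\nabla^\top\log t$. The second line of \eqref{eq:identity} is therefore
\[
 (2\omega-\omega^2/\lambda)\,|\nabla^\top\log t|^2 ,
\]
which is nonnegative by Lemma~\ref{lem:flux}(b). Discard this term and the other nonnegative terms absent from \eqref{eq:ineq}, and use $zH=h-\nu(z)$.
\end{proof}

\section{Curvature estimate}\label{sec:curv}

Fix $N>n+1$ and put $q=N/2>2$. The inequality $2q>n+1$ allows us to choose $\beta$, and then $\varepsilon>0$, with
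\[
 1<\frac q{q-1}<\beta<\frac{n+1}{n-1}\le2,\qquad q+\varepsilon<\beta(q-1).
\]
Set
\[
 c_1=\frac{(n+1)-(n-1)\beta}{n}>0 .
\]
Choose $s_0\ge1$ so large that, for all $s\ge s_0$,
\begin{equation}\label{eq:s0}
 2s^{\varepsilon}e^{-s}<\frac1{16}\,s^{-q-1},\qquad
 s^{\,q-1-(q+\varepsilon)/\beta}\ge\frac{64}{c_1}.
\end{equation}
All these constants depend only on $n$ and $N$.

Let $\rho\ge s_0^q$ and $\sigma\ge0$ be smooth functions on a Riemannian manifold. For $s>\rho(x)^{1/q}$ and $0\le z<1$, define
\begin{gather*}
 \Phi(s,z)=s^\varepsilon\bigl(z^2+e^{-2s}\bigr)^{\beta/2},\qquad
 a(x,s)=\frac1{s^q-\rho(x)},\\
 F(x,s,z)=\Phi(s,z)-a(x,s)+\sigma(x).
\end{gather*}
The precise form of \eqref{eq:model} is
\begin{equation}\label{eq:pde}
 \diver Z[u]=F\bigl(x,u,|Z[u]|\bigr),\qquad u^q>\rho .
\end{equation}
The function $\sigma$ is the source in $B$. The pole of $a$ will make $u$ proper. The factor $s^\varepsilon$ will keep $u$ locally bounded.

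We record two elementary facts. Note that $a\ge s^{-q}$ and $s\ge s_0$. First, \eqref{eq:s0} shows that
\begin{equation}\label{eq:smallz}
 z\le e^{-s}\quad\Longrightarrow\quad\Phi\le2s^\varepsilon e^{-s}<\frac a{16}.
\end{equation}
Second,
\[
 \Phi_s\ge-\beta s^\varepsilon e^{-\beta s}\ge-\tfrac1{16}s^{-q-1}\ge-\tfrac1{16}s^{q-1}a^2 .
\]
Since $-a_s=qs^{q-1}a^2$ and $q>2$, this gives
\begin{equation}\label{eq:monotone}
 F_s\ge s^{q-1}a^2>0 .
\end{equation}

\begin{proposition}\label{prop:curv}
Assume that $|\nabla\rho|\le1/8$. Let $u$ be a smooth solution of \eqref{eq:pde}, and put $Z=Z[u]$. Then, at every point,
\begin{equation}\label{eq:curv}
 \theta^{2/m}R_{g_Z}\ge R_g-3\sigma^2-2|\nabla\sigma|+\frac14\,a(x,u)^2 .
\end{equation}
\end{proposition}

\begin{proof}
In the first three steps we work at a regular point of $u$. We write $z=|Z|$ and $h=\diver Z=\Phi-a+\sigma$.

\smallskip
\noindent\emph{Step 1: differentiate the equation.}
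Put $\xi=h-\nu(z)$ and $\Psi=z\Phi_z$, so that $0\le\Psi\le\beta\Phi$. By \eqref{eq:pde},
\[
 \nu(zh)=(h+\Psi)\,\nu(z)+zt\,F_s+z\langle\nabla_xF,\nu\rangle .
\]
Moreover, $|\nabla_xF|\le a^2/8+|\nabla\sigma|$ and $z<1$. Hence \eqref{eq:ineq} gives
\begin{equation}\label{eq:step1}
 \theta^{2/m}R_{g_Z}\ge R_g+Q+2zt\,F_s-\frac14a^2-2|\nabla\sigma| ,
\end{equation}
where $Q=\frac nm\xi^2+2(h-\xi)(h+\Psi)$.

\smallskip
\noindent\emph{Step 2: estimate the quadratic form.}
Minimizing over $\xi$, we find
\[
 Q\ge2h(h+\Psi)-\frac mn(h+\Psi)^2=\frac1n\,(h+\Psi)\bigl((n+1)h-m\Psi\bigr).
\]
Substitute $h=\Phi-d$, where $d=a-\sigma\le a$. Then
\[
 nQ\ge(\Phi+\Psi)\bigl((n+1)\Phi-m\Psi\bigr)
   -d\bigl(2(n+1)\Phi+2\Psi\bigr)+(n+1)d^2 .
\]
The first product is at least $nc_1\Phi^2$. Since $\beta<2$ and $n\ge3$, we have $0\le2(n+1)\Phi+2\Psi\le4n\Phi$. Also, $d^2\ge\frac34a^2-3\sigma^2$. Thus
\[
 Q\ge c_1\Phi^2-4a\Phi+\frac34a^2-3\sigma^2 .
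\]
Together with \eqref{eq:step1}, this gives
\[
 \theta^{2/m}R_{g_Z}\ge R_g-3\sigma^2-2|\nabla\sigma|+\frac12a^2+E,
 \qquad E=c_1\Phi^2-4a\Phi+2zt\,F_s .
\]

\smallskip
\noindent\emph{Step 3: absorb the cross term.}
We show that $E\ge-a^2/4$. If $\Phi<a/16$, this follows from \eqref{eq:monotone}.

Suppose that $\Phi\ge a/16$. Then $z>e^{-u}$ by \eqref{eq:smallz}, and so $t>1$ by Lemma~\ref{lem:flux}(a). Furthermore,
\[
 \frac1{16}u^{-q}\le\Phi\le2u^\varepsilon z^\beta,
 \qquad\text{so}\qquad z\ge\frac1{32}\,u^{-(q+\varepsilon)/\beta}.
\]
By \eqref{eq:monotone} and \eqref{eq:s0},
\[
 2zt\,F_s\ge\frac1{16}\,u^{\,q-1-(q+\varepsilon)/\beta}a^2\ge\frac4{c_1}a^2 .
\]
Since $c_1\Phi^2-4a\Phi\ge-4a^2/c_1$, we get $E\ge0$. This proves \eqref{eq:curv} at regular points.

\smallskip
\noindent\emph{Step 4: critical points.}
On the interior of the critical set of $u$, we have $Z=0$, $g_Z=g$ and $h=0$. By \eqref{eq:smallz}, $\sigma=a-\Phi\ge\frac{15}{16}a$ there. Hence $3\sigma^2\ge a^2/4$, and \eqref{eq:curv} holds. We have now verified \eqref{eq:curv} on a dense set, and both sides are continuous.
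\end{proof}

\section{Entire solutions}\label{sec:exist}

In this section $X$ is a connected Riemannian $n$-manifold without boundary. It carries smooth functions $\rho\ge s_0^q$ and $\sigma\ge0$. We assume that $\sigma$ equals a constant $\sigma_0>0$ on a nonempty open ball $B'\Subset X$. No bound on $\nabla\rho$ is needed here.

In nondivergence form,
\begin{equation}\label{eq:nondiv}
 \diver Z[u]=\mathcal A^{ij}\nabla_{ij}u+\zeta_s|\nabla u|^2,
 \qquad \mathcal A^{ij}=\zeta\,(g^{ij}-\nu^i\nu^j)+z_t\,\nu^i\nu^j .
\end{equation}
The matrix $\mathcal A$ is positive definite and depends smoothly on $(u,\nabla u)$. Consequently,
\begin{equation}\label{eq:touch}
 u\le v\text{ near }x_0\text{ and }u(x_0)=v(x_0)
 \quad\Longrightarrow\quad \diver Z[u](x_0)\le\diver Z[v](x_0).
\end{equation}
We abbreviate $F[v]=F(x,v,|Z[v]|)$, which is a smooth function of $(x,v,\nabla v)$.

\begin{lemma}[Upper barrier]\label{lem:upper}
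Let $D\Subset X$ be a connected open set containing $\overline{B'}$, with smooth and possibly empty boundary. There are a smooth function $\psi\ge0$ on $D$, tending to $\infty$ at $\partial D$, and constants $C_0,C_1\ge1$, with the following property. For every $k\ge C_1$, the function $v=\psi+k$ satisfies
\[
 v^q>\rho,\qquad\diver Z[v]\le C_0,\qquad\diver Z[v]<F[v]\qquad\text{on }D .
\]
Every solution of \eqref{eq:pde} near $\overline D$ satisfies $u<\psi+C_1$ on $D$. The function $\psi$ and the constants depend only on $n$, $N$ and the data on $\overline D$.
\end{lemma}

\begin{proof}
Choose a nonnegative Morse function on $D$ which equals $-\log d(\cdot,\partial D)$ near $\partial D$. It has finitely many critical points. Since $D$ is connected, a compactly supported diffeomorphism of $D$ moves all of them into $B'$. After multiplying by a large constant, we obtain a function $\psi$ with $|\nabla\psi|\ge2$ on $D\setminus B'$.

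Let $v=\psi+k$. For large $k$ we have $v^q>\rho$, and $a(x,v)\to0$ uniformly on $D$ as $k\to\infty$.

On $D\setminus B'$, the mean curvature $H$ of the level sets of $\psi$ is bounded, and $|\nabla^2\psi(\nu,\nu)|\le Ct^2$. By Lemma~\ref{lem:flux}(a) and (d),
\[
 \diver Z[v]=zH+z_t\nabla^2\psi(\nu,\nu)+tz_s
\]
is bounded above independently of $k$. On the other hand, $F[v]\ge k^\varepsilon/81-a$. The required inequalities follow there for large $k$.

On $\overline{B'}$, the fields $Z[v]$ converge in $C^1$, as $k\to\infty$, to the smooth field $Z_\infty$ obtained by deleting the term $e^{-s}t$ from $y$. In particular, $\diver Z[v]$ stays bounded. Since $\chi'=0$ wherever $\chi=0$, the divergence of $Z_\infty$ vanishes at every zero of $Z_\infty$. By compactness there is $\delta>0$ such that $\diver Z_\infty<\sigma_0/2$ on $\overline{B'}\cap\{|Z_\infty|\le\delta\}$. On this set, for large $k$,
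\[
 \diver Z[v]<\tfrac34\sigma_0<\sigma_0-a\le F[v].
\]
On the rest of $\overline{B'}$ we have $|Z[v]|\ge|Z_\infty|>\delta$. Hence $F[v]\ge k^\varepsilon\delta^\beta-a$, which tends to $\infty$. This proves the first assertion.

Finally, if $u$ is a solution, then $u-\psi$ attains its maximum $k$ at some $x_0\in D$. If $k\ge C_1$, then \eqref{eq:touch} gives, at $x_0$,
\[
 \diver Z[u]\le\diver Z[\psi+k]<F[\psi+k]=F[u].
\]
This contradicts \eqref{eq:pde}.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\varphi\in C_c^\infty(X)$ with $0\le\varphi\le1$. There is $\delta>0$ such that every solution of \eqref{eq:pde} satisfies $u^q\ge\rho+\delta\varphi$. It depends only on $n$, $N$, $\varphi$ and the data near $\spt\varphi$.
\end{lemma}

\begin{proof}
Let $\delta\le1$, and suppose that $u^q-\rho-\delta\varphi$ has a negative minimum $-c$ at $x_0$. Then $x_0\in\spt\varphi$, and $0<u^q-\rho<\delta$ at $x_0$. The function $v=(\rho+\delta\varphi-c)^{1/q}$ touches $u$ from below at $x_0$. Its value and first two derivatives there are bounded independently of $\delta$, $c$ and $u$. By \eqref{eq:touch},
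\[
 -C\le\diver Z[u](x_0)=F[u](x_0)\le C-\delta^{-1}.
\]
This is impossible when $\delta$ is small.
\end{proof}

For a constant $s_*$ and $\tau\in[0,1]$, put $F^\tau=\tau F+(1-\tau)(s-s_*)$. We will use the family of equations
\begin{equation}\label{eq:homotopy}
 \diver Z[u]=F^\tau[u].
\end{equation}
For $\tau=1$ this is \eqref{eq:pde}, and $s_*$ plays no role.

\begin{lemma}[Interior estimates]\label{lem:gradient}
Let $u$ be a smooth solution of \eqref{eq:homotopy} on an open set $U\Subset X$. Suppose that $u\le\Lambda$ and $u^q\ge\rho+\Lambda^{-1}$ on $U$. Then all derivatives of $u$ are bounded on compact subsets of $U$, with bounds independent of $u$ and $\tau$.
\end{lemma}

\begin{proof}
Constants may depend on $n$, $N$, $\Lambda$, $s_*$, the data on $U$ and the cutoff function chosen below. Along the solution, $F^\tau$, $F^\tau_z$ and $\nabla_xF^\tau$ are bounded. By \eqref{eq:monotone}, $F^\tau_s\ge c>0$.

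Take $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$, and consider a point where $\varphi^2t$ attains a positive maximum. If $t\le2$ there, then $\varphi^2t\le2$ everywhere. Assume that $t>2$, and put $\ell=\log t$. At the maximum point,
\[
 |\nabla\ell|\le C\varphi^{-1},\qquad\nabla^2\ell\le C\varphi^{-2}g .
\]
For any function $f$ of $(t,u)$ we have $\nu(f)=D_1f\,\nu(\ell)+D_2f$. Lemma~\ref{lem:flux}(d) therefore gives $|\nu(z)|\le C\varphi^{-1}$. Since $h=\diver Z[u]$ is bounded and $z\ge1/9$, also
\[
 |H|=|h-\nu(z)|/z\le C\varphi^{-1}.
\]
Using $\nabla_\nu\nu=\nabla^\top\ell$, we obtain
\begin{align*}
 \nu(\nu(\ell))&=\nabla^2\ell(\nu,\nu)+|\nabla^\top\ell|^2\le C\varphi^{-2},\\
 \Delta^\top\ell&=\operatorname{tr}_{\nu^\perp}\nabla^2\ell-H\nu(\ell)\le C\varphi^{-2}.
\end{align*}
Because $D_1z>0$, the first bound and Lemma~\ref{lem:flux}(d) give $\nu(\nu(z))\le C\varphi^{-2}$. The second bound and \eqref{eq:varH} give $\nu(H)\le\Delta^\top\ell+C\le C\varphi^{-2}$. Consequently,
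\[
 \nu(h)=\nu(\nu(z))+H\nu(z)+z\,\nu(H)\le C\varphi^{-2}.
\]
Differentiating \eqref{eq:homotopy}, on the other hand, gives
\[
 \nu(h)=tF^\tau_s+F^\tau_z\,\nu(z)+\langle\nabla_xF^\tau,\nu\rangle\ge ct-C\varphi^{-1}.
\]
Hence $\varphi^2t\le C$.

With $u$ and $\nabla u$ locally bounded, \eqref{eq:homotopy} is a uniformly elliptic equation in divergence form with smooth structure functions. The interior H\"older estimate for the gradient \cite[Theorem~13.1]{GT} and the Schauder estimates bound all higher derivatives.
\end{proof}

\begin{proposition}\label{prop:closed}
If $X$ is closed, then \eqref{eq:pde} has a smooth solution on $X$.
\end{proposition}

\begin{proof}
\emph{Step 1: barriers.}
For $0<\delta\le1$, put $u_-=(\rho+\delta)^{1/q}$. As in Lemma~\ref{lem:lower}, $\diver Z[u_-]\ge-C_2$ and $F[u_-]\le C_2-\delta^{-1}$, with $C_2>0$ independent of $\delta$. Fix $\delta<1/(2C_2)$, and then $s_*>\max u_-+C_2$.

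Apply Lemma~\ref{lem:upper} with $D=X$. Put $u_+=\psi+k$, where $k\ge C_1$ and $k>s_*+C_0$. Then $u_-<s_*<u_+$, and for every $\tau\in[0,1]$,
\[
 \diver Z[u_-]>F^\tau[u_-],\qquad\diver Z[u_+]<F^\tau[u_+].
\]
Let $u$ be a smooth solution of \eqref{eq:homotopy} with $u_-\le u\le u_+$. By \eqref{eq:touch}, it touches neither barrier. By Lemma~\ref{lem:gradient}, $\|u\|_{C^{1,1/2}}<K$ for some $K$ independent of $u$ and $\tau$. We may take $K>s_*$.

\smallskip
\noindent\emph{Step 2: degree.}
Let
\[
 \mathcal O=\{v\in C^{1,1/2}(X):\ u_-<v<u_+,\ \|v\|_{C^{1,1/2}}<K\}.
\]
For $v\in\overline{\mathcal O}$, let $w=T_\tau v\in C^{2,1/2}(X)$ be the unique solution of the linear equation
\[
 \mathcal A^{ij}\nabla_{ij}w+\zeta_s\langle\nabla v,\nabla w\rangle-(w-s_*)
 =\tau\bigl(F[v]-(v-s_*)\bigr).
\]
Here $\mathcal A$ and $\zeta_s$ are evaluated at $(v,\nabla v)$. By the Schauder estimates, $(\tau,v)\mapsto T_\tau v$ is a continuous compact map into $C^{1,1/2}(X)$.

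By \eqref{eq:nondiv}, a fixed point of $T_\tau$ solves \eqref{eq:homotopy}, and it is smooth by elliptic regularity. Step 1 shows that no fixed point lies on $\partial\mathcal O$. The map $T_0$ is constant, with value $s_*\in\mathcal O$. Hence the Leray--Schauder degree of $I-T_1$ on $\mathcal O$ is one, and $T_1$ has a fixed point.
\end{proof}

\begin{proposition}\label{prop:entire}
Suppose that $X$ is an open manifold and that $\sigma$ has compact support. Then \eqref{eq:pde} has a smooth solution on $X$.
\end{proposition}

\begin{proof}
Exhaust $X$ by connected compact smooth domains $K_j\Subset\operatorname{Int}K_{j+1}$ containing $\spt\sigma$ in their interiors. Let $X_j$ be the double of $K_{j+1}$. Give it a smooth metric, and a smooth function $\rho\ge s_0^q$, which agree with the given ones on one copy of $K_j$. Extend $\sigma$ from this copy by zero. Proposition~\ref{prop:closed} gives a solution $u_j$ on $X_j$.

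Fix a compact subset of $X$. For large $j$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} bound $u_j$ and $(u_j^q-\rho)^{-1}$ near this set, independently of $j$. Lemma~\ref{lem:gradient} then bounds all derivatives. A subsequence converges in $C^\infty_{\rm loc}(X)$ to a solution, which still satisfies $u^q>\rho$.
\end{proof}

\section{Global construction}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $B'\Subset B$ be a smaller concentric ball. Take a nonnegative function in $C_c^\infty(B)$ which equals one on $B'$, and let $\sigma$ be a small positive multiple of it. Since $R_g>0$ on $\overline B$, we can arrange that
\begin{equation}\label{eq:sigma}
 3\sigma^2+2|\nabla\sigma|\le\tfrac12R_g\qquad\text{on }B .
\end{equation}
This choice depends only on $(\overline B,g)$.

By the smoothing theorem of Greene and Wu \cite[Proposition~2.1]{GreeneWu}, there is a smooth function $\rho_1$ with $|\rho_1-r_g|<1$ and $|\nabla\rho_1|\le2$. It is proper because $g$ is complete. Composing it with a suitable nondecreasing function, we obtain a smooth proper function $\rho$ with
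\[
 \rho\ge s_0^q,\qquad|\nabla\rho|\le\tfrac18,\qquad\rho=s_0^q\ \text{ on }\overline B .
\]

Let $u$ be the solution of \eqref{eq:pde} given by Proposition~\ref{prop:entire}, and put $\bar g=g_{Z[u]}$. By Lemma~\ref{lem:upper} with $D=B$, we have $u(p)\le C$, where $C$ depends only on $n$, $N$ and $(\overline B,g)$. By Proposition~\ref{prop:ineq}, $|du|_{\bar g}\le16$. Hence
\begin{equation}\label{eq:sandwich}
 \rho^{1/q}<u\le C+16\,r_{\bar g}\qquad\text{on }M .
\end{equation}
Since $\rho$ is proper, closed $\bar g$-balls are compact. Thus $\bar g$ is complete.

At a point where $R_g\ge0$, Proposition~\ref{prop:curv} and \eqref{eq:sigma} give
\[
 \theta^{2/m}R_{\bar g}\ge\tfrac12R_g+\tfrac14a^2\ge\tfrac12R_g+\tfrac14u^{-N}.
\]
The right side is positive and $\theta\le1$. The theorem now follows from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
Change the metric in a coordinate ball so that it is round near the center. The new metric is complete, has $R\ge0$ outside a compact set, and has $R>0$ on a small closed ball. Apply Theorem~\ref{thm:deform} with an exponent in $(n+1,N)$.
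\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:deform} gives a complete metric $g_1$ with $R_{g_1}\ge c(1+r_{g_1})^{-N}$ on $M$. Apply Proposition~\ref{prop:hardy} to $g_1$. The resulting metric $\bar g$ satisfies (ii). Since $\bar g\ge g_1$, it is complete and $r_{\bar g}\ge r_{g_1}$. Since $R_{\bar g}\ge R_{g_1}/32$, it also satisfies (i).
\end{proof}

\appendix

\section{Hardy weights and a bounded conformal factor}\label{app}

The argument below follows the supersolution construction of \cite{DFP}. We use bounded concave functions so that the metric changes by a bounded factor. The existence of a supersolution that dominates the Green potential at infinity is a simple case of a result in \cite{Ancona}, and we include its proof.

\begin{proposition}\label{prop:hardy}
Let $(M^n,g)$ be an open Riemannian manifold with $n\ge3$ and $R_g>0$. There is a smooth function $f\colon M\to[1,2]$ such that $\bar g=f^{4/(n-2)}g$ satisfies $R_{\bar g}\ge R_g/32$, and
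\[
 \int_\gamma\sqrt{R_{\bar g}}\,ds_{\bar g}=\infty
\]
for every curve $\gamma$ that leaves all compact sets.
\end{proposition}

\begin{proof}
Put $a_n=4(n-1)/(n-2)$ and $L=-a_n\Delta+R_g$. For smooth functions $v$ and $\Theta$,
\begin{equation}\label{eq:chain}
 L\,\Theta(v)=\Theta'(v)Lv+R_g\bigl(\Theta(v)-v\Theta'(v)\bigr)-a_n\Theta''(v)|\nabla v|^2 .
\end{equation}

\noindent\emph{Step 1: two supersolutions.}
Choose a nonzero $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le e^{-4}R_g$. Exhaust $M$ by connected smooth domains $\Omega_j\Subset\Omega_{j+1}$ containing $\spt\varphi$. Solve $LG_j=\varphi$ in $\Omega_j$ with zero boundary values. By the maximum principle, $0<G_j\le e^{-4}$ in $\Omega_j$, and the $G_j$ increase with $j$. They converge in $C^\infty_{\rm loc}$ to a function $G$ with $LG=\varphi$ and $0<G\le e^{-4}$.

Let $\Theta_j$ be a smooth convex function on $[0,\infty)$ which vanishes near $0$ and equals $x-1/j$ for $x\ge2/j$. Put $w_j=G-\Theta_j(G_j)$ on $\Omega_j$, and $w_j=G$ elsewhere. This function is smooth and nonnegative. By \eqref{eq:chain}, $L\,\Theta_j(G_j)\le\varphi$, so $Lw_j\ge0$.

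On any compact set, $w_j=G-G_j+1/j$ for large $j$. Hence $w_j\to0$ in $C^\infty_{\rm loc}$. After passing to a subsequence, $w=\sum_jw_j$ converges in $C^\infty_{\rm loc}$. Then $Lw\ge0$. The ratio $v=w/G$ is at least $j$ outside the $j$th domain of the subsequence, so $v\to\infty$ at infinity.

\smallskip
\noindent\emph{Step 2: the conformal factor.}
Define
\[
 U(x)=\frac1{\log(1/x)}\quad(0<x\le e^{-4}),\qquad
 V(x)=1-\frac1{\log(e+x)}\quad(x\ge0).
\]
Both functions are increasing and concave, and both tend to $0$ at $0$. Hence $U-xU'\ge0$ and $V-xV'\ge0$. Moreover,
\[
 -U''\ge\frac1{2x^2\log^2(1/x)},\qquad-V''\ge\frac1{(e+x)^2\log^2(e+x)} .
\]
Set $f=1+U(G)+G\,V(v)$, so that $1\le f\le2$. A direct computation gives
\[
 L\bigl(G\,V(v)\bigr)=\bigl(V(v)-vV'(v)\bigr)LG+V'(v)Lw-a_nG\,V''(v)|\nabla v|^2 .
\]
Combining this with \eqref{eq:chain} for $U(G)$, and using $a_n\ge4$, we obtain
\begin{equation}\label{eq:Lf}
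 Lf\ge R_g+\bigl|\nabla\log\log(1/G)\bigr|^2+G\,\bigl|\nabla\log\log(e+v)\bigr|^2 .
\end{equation}
Thus $R_{\bar g}=f^{-(n+2)/(n-2)}Lf\ge R_g/32$.

Finally, $\sqrt{R_{\bar g}}\,ds_{\bar g}=\sqrt{Lf/f}\,ds_g$. Let $\gamma$ leave all compact sets. If $\inf_\gamma G=0$, the second term on the right of \eqref{eq:Lf} makes the integral infinite. If $\inf_\gamma G>0$, the third term does, because $v\to\infty$ along $\gamma$.
\end{proof}

\end{document}
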